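\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\Sym}{\mathfrak{S}}
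\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\RTM}{\mathbf{T}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\DeclareMathOperator{\Span}{span}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\begin{document}

\title{Factorial Fock spaces in every rank and level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a basis of the $q$-deformed fermionic Fock space, in every rank and level, that depends on two families of parameters.
In this basis the half vertex operators are the row transfer matrices of a solvable lattice model with column parameters and explicit Boltzmann weights.
In rank one and level one this is a theorem of Bump, Hardt, and Scrimshaw, which we obtain with no analytic assumption.
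At level one the model is the fully fused colored fermionic model of Aggarwal, Borodin, and Wheeler, and a twist of it adds column parameters to metaplectic ice.
The proof applies to an arbitrary pair of Hecke symmetries and rests on a three-term identity in the affine Hecke algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The polynomials of Lascoux, Leclerc, and Thibon (LLT)~\cite{LLT} are $q$-analogs of products of Schur functions that link ribbon tableaux with quantum affine algebras.
Like the Schur functions, they can be produced both from a Fock space and from a solvable lattice model.
This paper is about the relation between those two constructions.

The Fock space is the semi-infinite $q$-wedge of Kashiwara, Miwa, and Stern (KMS)~\cite{KMS}.
It is a level one module for the quantum affine algebra of $\widehat{\mathfrak{sl}}_n$, and we think of it as a line of columns, each with $n$ sites.
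Takemura and Uglov~\cite{TU,Uglov} extended the construction to level $\ell$, where a column has $n\ell$ sites.
In all cases the center of the affine Hecke algebra supplies \textit{current operators} $J_k$ that generate a Heisenberg algebra.
From these one forms the \textit{half vertex operators} $e^{H_\pm(x/y)}$, where
\begin{equation}\label{eq:H}
H_\pm(x/y)=\sum_{k=1}^\infty\frac{x^k-(-y)^k}{k}J_{\pm k}.
\end{equation}
At level one, the matrix coefficients of products of these operators are supersymmetric LLT polynomials.
The case $n=\ell=1$ is the classical boson-fermion correspondence.

On the lattice side, one row of a vertex model defines a \textit{row transfer matrix}.
For the free fermionic six vertex model this matrix is a half vertex operator~\cite{BS,Hardt,ZJ}.
Brubaker, Buciumas, Bump, and Gustafsson~\cite{BBBG} proved that the transfer matrices of metaplectic ice are the operators $e^{H_\pm(x/(-qx))}$ on a twist of the KMS space.
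Other level one models were matched with Fock space operators in~\cite{BBBG2,CFYZZ,Hardt}.
In all of these results the Boltzmann weights do not depend on the column.

Column parameters were brought into the picture by Bump, Hardt, and Scrimshaw~\cite{BHS} for $n=\ell=1$.
They deformed the free fermion fields by two sequences $\bal$ and $\bbe$, and showed in~\cite[Thm.~6.10]{BHS} that the resulting half vertex operators are the transfer matrices of Naprienko's six vertex model~\cite{Naprienko} (see also~\cite{ABPW}).
Their argument uses an analytic assumption, which they later removed when $\bbe=0$~\cite{BHS0}.
Factorial constructions with neutral fermions appear in~\cite{BIIY}.
The introduction of~\cite{BHS} raises the question of whether column parameters can also be introduced in the setting of~\cite{BBBG}.

We show that they can, for every $n$ and every $\ell$.
Instead of deforming the current operators, we leave them alone and deform the basis of the Fock space, replacing the monomials $z^{-j}$ by double shifted powers.
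Our main result (Theorem~\ref{thm:main}) says that in this basis
\begin{equation}\label{eq:intro}
e^{H_\pm(x/y)}=\RTM_\pm(x/y|\bal;\bbe),
\end{equation}
where $\RTM_\pm$ are the row transfer matrices of a model with explicit weights (Definition~\ref{def:weights}) that satisfy the Yang--Baxter equation (Proposition~\ref{prop:YBE}).
The parameters $x$, $y$, $\bal$, $\bbe$ are all independent, and~\eqref{eq:intro} holds for all values of $\bal$ and $\bbe$ (Corollary~\ref{cor:all}).
The only input is a pair of Hecke symmetries together with a choice of Dirac sea, so Drinfeld twists and superalgebras are included.
As far as we know, the case $\ell\geqslant2$ is new even when $\bal=\bbe=0$.

The key fact is a noncommutative form of Cramer's rule (Theorem~\ref{thm:three}), which expands a quantum wedge built from one linear polynomial in terms of wedges built from two others.
Applying it twice produces the Boltzmann weights, and~\eqref{eq:intro} then follows by sliding one factor through a product.
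Applying it to a full column gives a short computation of the Heisenberg commutator (Theorem~\ref{thm:heis}).

Several parts of this picture have precedents.
At level one our weights are, up to gauge, those of Aggarwal, Borodin, and Wheeler~\cite{ABW} (Proposition~\ref{prop:ABW}), who obtained Cauchy identities from the Yang--Baxter equation and showed that the model degenerates to one for LLT polynomials (found independently in~\cite{CGKM}).
By Lam's work~\cite{Lam}, such identities point to an abstract Heisenberg action; the new point at level one is that this action is the one of KMS.
For finitely many bosons, transfer matrices were diagonalized in~\cite{BP,BW} by functions made from shifted powers and Hecke operators.
The idea of obtaining fused weights as a change of basis, computed by using a binomial theorem twice, is Rosengren's~\cite{Rosengren}.
The resulting two-step form of the weights is known for $U_q(\widehat{\mathfrak{sl}}_n)$ from~\cite{BM,KMMO}.

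There are two limitations.
The parameters are attached to whole columns, and not to the individual sites in a column.
Also, the matrix product $J_kJ_{-k}$ is an infinite sum, which we read as a formal power series in $\bal$ and $\bbe$.
Remark~\ref{rem:sharp} shows that it cannot be read numerically for all parameter values.

The sections are arranged as follows.
Section~\ref{sec:powers} treats shifted powers.
In Section~\ref{sec:wedges}, we define quantum wedges and prove the three-term identity.
In Section~\ref{sec:fock}, we construct the Fock space and its Heisenberg algebra, and in Section~\ref{sec:basis} the deformed basis.
In Section~\ref{sec:lattice}, we define the lattice model and prove the main theorem.
In Section~\ref{sec:levelone}, we compare the level one case with known models.

\section{Shifted powers}\label{sec:powers}

Let $\kk$ be a field of characteristic zero, and let $\bal=(\alpha_j)_{j\in\ZZ}$, $\bbe=(\beta_j)_{j\in\ZZ}$, $x$, $y$ be indeterminates.
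Let $\mm$ be the ideal they generate.
We fix $N\geqslant1$ and work over
\[
R=\kk[\bal,\bbe,x,y]/\mm^N,
\]
to which all $\kk$-vector spaces are tacitly extended.
Over $R$, all of our exponentials and logarithms are finite sums.
Our constructions are compatible with changing $N$, so they give identities of formal power series in the limit.
We often use Nakayama's lemma in the following form: in a free $R$-module, a family that is congruent to a basis modulo $\mm$ is a basis.

A Laurent polynomial that is congruent to a power of $z$ is a unit of $R[z^{\pm1}]$.
So we may define $F_j$ and the \defn{shifted powers} $\phi_j$ in $R[z^{\pm1}]$, for all $j\in\ZZ$, by
\begin{equation}\label{eq:phi}
F_0=1,\qquad F_j=\frac{1-\alpha_jz}{z-\beta_j}F_{j-1},\qquad
\phi_j=\frac{F_{j-1}}{z-\beta_j}=\frac{F_j}{1-\alpha_jz}.
\end{equation}
Both $F_j$ and $\phi_j$ are congruent to $z^{-j}$.
In the notation of~\cite{BHS}, $\phi_j=(z;\bal)^{j-1}/(z|\bbe)^j$.

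\begin{lemma}\label{lem:spans}
For every $m$, we have
\[
\Span(\phi_j)_{j\leqslant m}=F_mR[z],\qquad \Span(\phi_j)_{j>m}=F_mz^{-1}R[z^{-1}].
\]
For a finite interval $I\subset\ZZ$, there is an $h\equiv1$ with $\Span(\phi_j)_{j\in I}=h\Span(z^{-j})_{j\in I}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:phi}, $\phi_j/F_m$ lies in $R[z]$ for $j\leqslant m$ and in $z^{-1}R[z^{-1}]$ for $j>m$.
For $I=(m,m']$, take $h=z^{m'}F_m/\prod_{i\in I}(z-\beta_i)$.
Then $z^{m'}\phi_j/h$ is a polynomial of degree less than $m'-m$ for $j\in I$.
This gives one inclusion in each case, and Nakayama's lemma gives equality.
\end{proof}

Thus multiplication by $z$ moves the index $j$ only downward, and multiplication by $z^{-1}$ moves it only upward.
The next result is not needed later, but it shows that no larger family of deformations has this property.

\begin{proposition}
Let $f_j\equiv z^{-j}$ for $j\in\ZZ$.
Suppose that $z$ preserves every $\Span(f_i)_{i\leqslant j}$ and that $z^{-1}$ preserves every $\Span(f_i)_{i\geqslant j}$.
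Then $f_j=c_jh\phi_j$ for some $c_j\in1+\mm$ and some unit $h$, where the $\phi_j$ are formed with suitable elements $\alpha'_j,\beta'_j\in\mm$ in place of $\alpha_j,\beta_j$.
\end{proposition}

\begin{proof}
Let $\beta'_j$ and $\alpha'_j$ be the coefficients of $f_j$ in $zf_j$ and $z^{-1}f_j$.
Put $E_-=\Span(f_i)_{i<j}$ and $E_+=\Span(f_i)_{i\geqslant j}$.
Both $(z-\beta'_j)f_j$ and $(1-\alpha'_{j-1}z)f_{j-1}$ lie in $E_-\cap zE_+$, which injects into $E_-/zE_-$.
By Nakayama's lemma, $E_-=R[z]f_{j-1}$, so this quotient is free of rank one.
Both elements are congruent to its generator $f_{j-1}$, and hence they differ by a factor in $1+\mm$.
This is the recursion for $\phi_j/\phi_{j-1}$ given by~\eqref{eq:phi}.
\end{proof}

\section{Quantum wedges}\label{sec:wedges}

The results of this section hold with scalars in any commutative $\kk$-algebra.

\subsection{Hecke symmetries}

Fix $q\in\kk^\times$.
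Let $\mcH_r$ be the Hecke algebra of the symmetric group $\Sym_r$, with $(T_i-q)(T_i+1)=0$ and standard basis $T_w$.
We write $|w|$ for the length of $w$.
The affine Hecke algebra is $\widehat\mcH_r=\kk[z_1^{\pm1},\dots,z_r^{\pm1}]\otimes\mcH_r$ with
\begin{equation}\label{eq:bernstein}
T_if=(s_if)T_i+(q-1)z_i\frac{f-s_if}{z_i-z_{i+1}}.
\end{equation}
In particular $T_iz_{i+1}T_i=qz_i$, and symmetric Laurent polynomials are central.
There is a homomorphism $\widehat\mcH_r\to\mcH_r$ that is the identity on $\mcH_r$ and sends $z_r$ to $1$.
The images $L_i$ of the $z_i$ are the Jucys--Murphy elements, numbered so that $L_r=1$.

A \defn{Hecke symmetry} is a finite dimensional space $V$ with an endomorphism of $V\otimes V$ that satisfies the braid and quadratic relations of the $T_i$.
Fix two Hecke symmetries $V$ and $U$.
We regard $V^{\otimes r}$ as a right and $U^{\otimes r}$ as a left $\mcH_r$-module, and define
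\[
S=\bigoplus_{r\geqslant0}V^{\otimes r}\otimes_{\mcH_r}U^{\otimes r},\qquad
\mcA=\bigoplus_{r\geqslant0}V^{\otimes r}\otimes_{\mcH_r}\widehat\mcH_r\otimes_{\mcH_r}U^{\otimes r}.
\]
Both are graded algebras under concatenation.
We call $S$ the \defn{column algebra} and $\mcA$ the \defn{wedge algebra}.

The centers of the Hecke algebras act on these spaces.
For a Laurent polynomial $g$, multiplication by $\prod_ig(z_i)$ is an algebra endomorphism $\theta_g$ of $\mcA$.
For $k\neq0$, multiplication by $\sum_iz_i^k$ is a derivation $J_k$ of $\mcA$.
For scalars $a,b$, we let $K_{a,b}$ be the endomorphism of $S$ given in degree $r$ by
\[
K_{a,b}=\prod_{i=1}^r(a-bL_i).
\]
Finally, each Laurent polynomial $f$ gives an algebra homomorphism
\[
M_f\colon S\to\mcA,\qquad v\otimes u\mapsto v\otimes f(z_1)\cdots f(z_r)\otimes u.
\]
Note that $\theta_gM_f=M_{gf}$ and $M_fK_{a,0}=M_{af}$.

\begin{definition}
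A \defn{sea} is a pair of subspaces $V_\circ\subseteq V$ and $U_\circ\subseteq U$ with two properties.
First, $V_\circ^{\otimes r}$ and $U_\circ^{\otimes r}$ are $\mcH_r$-module direct summands of $V^{\otimes r}$ and $U^{\otimes r}$ for all $r$.
Second, their column algebra $S_\circ\subseteq S$ has a top degree $d$, and $S_\circ^d$ is spanned by a single vector $\omega$.
\end{definition}

We fix a sea; the zero subspaces always give one, with $\omega=1$.
Central elements of $\mcH_d$ act on $\omega$ by scalars, so we can define $\kappa_k$ and a polynomial $\delta(t)$ by
\begin{equation}\label{eq:kappa}
\sum_{i=1}^dL_i^k\,\omega=\kappa_k\omega,\qquad K_{1,t}\,\omega=\delta(t)\omega,\qquad\text{so that}\quad
\delta(t)=\exp\Bigl(-\sum_{k\geqslant1}\frac{\kappa_kt^k}{k}\Bigr).
\end{equation}

\begin{example}\label{ex:standard}
Let $V$ have a basis of colors $v_i$, each declared fermionic or bosonic, and choose $\gamma_{ij}\in\kk^\times$ for $i>j$.
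Let $T$ act on $v_i\otimes v_i$ by $-1$ for a fermionic color and by $q$ for a bosonic one.
For $i>j$, put
\[
(v_i\otimes v_j)T=\gamma_{ij}\,v_j\otimes v_i,\qquad
(v_j\otimes v_i)T=q\gamma_{ij}^{-1}\,v_i\otimes v_j+(q-1)\,v_j\otimes v_i.
\]
This is the standard twisted Hecke symmetry of a general linear superalgebra.
Let $U$ be of the same form, and suppose that $q$ is $1$ or not a root of unity.

Take $V_\circ$ to be spanned by $n$ fermionic colors and $U_\circ$ by $\ell$ bosonic colors.
By Schur--Weyl duality~\cite{Jimbo}, the irreducible modules occurring in both tensor powers are those whose shape fits in a rectangle with $\ell$ rows and $n$ columns, and the rectangle occurs once in each.
So this is a sea with $d=n\ell$.
A symmetric polynomial in the $L_i$ acts on an irreducible module by evaluation at the numbers $q^c$, where $c$ runs over the contents of its shape~\cite{Mathas}.
Hence
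\[
\kappa_k=(1+q^k+\dots+q^{(n-1)k})(1+q^{-k}+\dots+q^{-(\ell-1)k}).
\]

Suppose that $V=V_\circ$ and $U=U_\circ$.
For $\ell=1$ and $\gamma_{ij}=-q^{1/2}$, the algebra $\mcA$ is the $q$-wedge of~\cite{KMS}, whose parameter is our $q^{1/2}$.
General $\gamma_{ij}$ give the twisted wedges of~\cite{BBBG}, and general $\ell$ gives, up to conventions, the wedges of~\cite{TU,Uglov}.
\end{example}

For an interval $I\subseteq\ZZ$, let $\mcA_I$ be the subalgebra spanned by the elements $v\otimes z^\nu\otimes u$ with $-\nu_i\in I$ for all $i$.
Products indexed by columns $j$ are always taken with $j$ \emph{decreasing} from left to right, and with almost all factors equal to $1$.
The following is the usual normal ordering theorem.

\begin{proposition}\label{prop:PBW}
The map $\bigotimes_{j\in I}S\to\mcA_I$ sending $\bigotimes_jA_j$ to $\prod_jM_{z^{-j}}(A_j)$ is a linear isomorphism.
\end{proposition}

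\begin{proof}
Let $E$ be the sum of the $z^\nu\mcH_r$ with all $-\nu_i\in I$, filtered by $\sum_i\nu_i^2$.
By~\eqref{eq:bernstein}, left multiplication by $T_i$ preserves $E$ and its filtration.
Moreover, $T_iz^\nu$ equals $qz^{s_i\nu}T_i^{-1}$ plus lower terms when $\nu_i<\nu_{i+1}$.
Let $\eta$ be weakly increasing and let $w$ be minimal in its coset modulo the stabilizer of $\eta$.
Then $T_wz^\eta$ is $z^{w\eta}$ times a unit of $\mcH_r$, plus lower terms.
So these elements form a basis of $E$ as a right $\mcH_r$-module.
Since $z^\eta$ commutes with the corresponding parabolic subalgebra $\mcH_\eta$, we get $E\cong\bigoplus_\eta\mcH_r\otimes_{\mcH_\eta}\mcH_r$ as bimodules.
Tensoring with $V^{\otimes r}$ and $U^{\otimes r}$ gives $\bigoplus_\eta V^{\otimes r}\otimes_{\mcH_\eta}U^{\otimes r}$, which is the degree $r$ part of $\bigotimes_{j\in I}S$.
\end{proof}

\subsection{A three-term identity}

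For $s+t=r$, let $\Sym^{s,t}$ be the set of minimal representatives of $\Sym_r/(\Sym_s\times\Sym_t)$.
The element
\[
\sum_{w\in\Sym^{s,t}}q^{-|w|}\,T_w\otimes T_{w^{-1}}\in\mcH_r\otimes_{\mcH_s\otimes\mcH_t}\mcH_r
\]
commutes with every $T_i$.
Indeed, if $s_iw\notin\Sym^{s,t}$, then $s_iw=ws_j$ with $s_j\in\Sym_s\times\Sym_t$, and the term for $w$ commutes with $T_i$.
The other terms come in pairs $X+q^{-1}T_iXT_i$, which commute with $T_i$ by the quadratic relation.
Hence
\[
\Delta(v\otimes u)=\sum_{s+t=r}\ \sum_{w\in\Sym^{s,t}}q^{-|w|}\,vT_w\otimes T_{w^{-1}}u\in\bigoplus_{s+t=r}S^s\otimes S^t
\]
is well defined.
It is coassociative because minimal coset representatives factor with lengths adding, and it sends $S_\circ$ into $S_\circ\otimes S_\circ$.

We write $\Delta A=\sum A_{(1)}\otimes A_{(2)}$.
For linear maps $X,Y$ from $S$ to an algebra, their \defn{convolution} is $(X*Y)(A)=\sum X(A_{(1)})Y(A_{(2)})$.
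This is an associative product, and any map sending $1$ to $1$ has a convolution inverse, denoted $X^{*-1}$.
Composition with an algebra homomorphism respects convolution.

\begin{lemma}\label{lem:binomial}
For all scalars $a,b$, we have
\[
M_{a+bz}=M_a*M_{bz},\qquad K_{a,b}=K_{a,0}*K_{b,0}^{*-1},\qquad K_{a,0}*K_{b,0}=K_{b,0}*K_{a,0}.
\]
\end{lemma}

\begin{proof}
By $T_iz_{i+1}T_i=qz_i$ and induction on $|w|$, we have $q^{-|w|}T_wz_{s+1}\cdots z_rT_{w^{-1}}=z_{w(s+1)}\cdots z_{w(r)}$ for $w\in\Sym^{s,t}$.
Therefore
\begin{equation}\label{eq:binomial}
\prod_{i=1}^r(a+bz_i)=\sum_{s+t=r}a^sb^t\sum_{w\in\Sym^{s,t}}q^{-|w|}\,T_wz_{s+1}\cdots z_rT_{w^{-1}},
\end{equation}
which is the first identity.
Replacing $b$ by $-b$ and sending $z_i$ to $L_i$ in~\eqref{eq:binomial} gives $K_{a,b}=K_{a,0}*K_{0,b}$.
Since $L_r=1$, the map $K_{b,b}$ vanishes in positive degree, so it is the convolution unit.
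Thus $K_{0,b}=K_{b,0}^{*-1}$.

Finally, $K_{a,0}*K_{b,0}$ acts in degree $r$ by $\sum a^sb^tC_{s,t}$, where $C_{s,t}=\sum_{w\in\Sym^{s,t}}q^{-|w|}T_wT_{w^{-1}}$ is central.
Conjugation by $T_{w_0}$, for the longest element $w_0$, sends $T_i$ to $T_{r-i}$ and hence $C_{s,t}$ to $C_{t,s}$.
So these two central elements are equal.
\end{proof}

For linear polynomials $f=a+bz$ and $f'=a'+b'z$, define $[f,f']=K_{ab',ba'}$.
In degree one this is the determinant $ab'-ba'$, and the next theorem is Cramer's rule.

\begin{theorem}[Three-term identity]\label{thm:three}
For any linear polynomials $f_0,f_1,f_2$, we have
\[
M_{f_0}[f_1,f_2]=\bigl(M_{f_1}[f_0,f_2]\bigr)*\bigl(M_{f_2}[f_1,f_0]\bigr).
\]
\end{theorem}

\begin{proof}
Write $f_i=a_i+b_iz$, $P(a)=M_a$, and $Q(b)=M_{bz}=M_zK_{b,0}$.
In this proof, all products and inverses of $P$'s and $Q$'s are convolutions.
By Lemma~\ref{lem:binomial}, the $Q(b)$ commute with each other, and
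\[
M_{a+bz}K_{s,t}=M_{s(a+bz)}*M_{t(a+bz)}^{*-1}=P(sa)Q(sb)Q(tb)^{-1}P(ta)^{-1}.
\]
Hence
\begin{align*}
M_{f_1}[f_0,f_2]&=P(a_0a_1b_2)\,Q(a_0b_1b_2)\,Q(b_0b_1a_2)^{-1}\,P(b_0a_1a_2)^{-1},\\
M_{f_2}[f_1,f_0]&=P(b_0a_1a_2)\,Q(b_0a_1b_2)\,Q(a_0b_1b_2)^{-1}\,P(a_0b_1a_2)^{-1},\\
M_{f_0}[f_1,f_2]&=P(a_0a_1b_2)\,Q(b_0a_1b_2)\,Q(b_0b_1a_2)^{-1}\,P(a_0b_1a_2)^{-1}.
\end{align*}
In the product of the first two lines, the middle $P$'s cancel, and then $Q(a_0b_1b_2)$ cancels with its inverse.
What remains is the third line.
\end{proof}

We write $\omega[f]=M_f(\omega)$ for a full column built from $f$.

\begin{corollary}\label{cor:full}
For all scalars $\alpha,\beta$ and every Laurent polynomial $h$, we have
\[
\omega[h(1-\alpha z)]\,\omega[h(z-\beta)]=\delta(\alpha\beta)\,\omega[h]\,\omega[hz].
\]
\end{corollary}

\begin{proof}
By applying $\theta_h$, we may assume $h=1$.
Elements of $S_\circ$ of positive degree annihilate $\omega$ on both sides.
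Evaluate Theorem~\ref{thm:three} on $\omega$ with $(f_0,f_1,f_2)=(1-\alpha z,1,z-\beta)$, and multiply on the right by $\omega[z-\beta]$.
Only the term $\omega\otimes1$ of $\Delta\omega$ survives, so $\omega[1-\alpha z]\,\omega[z-\beta]=\delta(\alpha\beta)\,\omega[1]\,\omega[z-\beta]$.
In the same way, $M_{z-\beta}=M_{-\beta}*M_z$ gives $\omega[1]\,\omega[z-\beta]=\omega[1]\,\omega[z]$.
\end{proof}

\section{The quantum Fock space}\label{sec:fock}

The construction in this section follows~\cite{KMS}, and for the untwisted wedges of Example~\ref{ex:standard} the Heisenberg relations are due to~\cite{KMS,TU,Uglov}.
We give proofs because our setting is more general.

Put $\omega_j=\omega[z^{-j}]$.
The \defn{Fock space} $\FF$ is the direct limit of the spaces $\mcA_{>m}$ along the maps $\mcA_{>m}\to\mcA_{>m-1}$ given by $u\mapsto u\omega_m$.
It is an $\mcA$-module under left multiplication.
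The image of $1\in\mcA_{>m}$ is the \defn{vacuum} $\vv_m=\omega_m\omega_{m-1}\cdots$.

Fix a homogeneous basis $\mcB$ of $S$ that contains $1$, $\omega$, and a basis of $S_\circ$.
A \defn{configuration} is a sequence $\lambda=(\lambda_j)_{j\in\ZZ}$ in $\mcB$ with $\lambda_j=1$ for $j\gg0$ and $\lambda_j=\omega$ for $j\ll0$.
Column $j$ is \defn{empty} if $\lambda_j=1$ and \defn{full} if $\lambda_j=\omega$.
By Proposition~\ref{prop:PBW}, the semi-infinite products $\vv_\lambda=\prod_jM_{z^{-j}}(\lambda_j)$ form a basis of $\FF$.
Those with all $\lambda_j\in S_\circ$ span the Fock space $\FF_\circ$ of the pair $(V_\circ,U_\circ)$.

The algebra $\mcA$ is graded by degree and by \defn{energy}, which is minus the total degree in the $z_i$.
Both gradings pass to $\FF$ once we place $\vv_0$ in bidegree $(0,0)$.
On $\FF$, the first grading is called the \defn{charge}.

\begin{lemma}\label{lem:vanish}
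Let $\xi\in\FF_\circ$ be homogeneous with the charge of $\vv_m$, and let $e$ be its energy minus that of $\vv_m$.
If $e<0$, then $\xi=0$.
If $e=0$, then $\xi$ is a multiple of $\vv_m$.
If $0<e\leqslant L$, then $\omega_{m+L}\cdots\omega_{m+1}\xi=0$.
\end{lemma}

\begin{proof}
Let $\xi=\vv_\lambda$ and $d_j=\deg\lambda_j$, so that $0\leqslant d_j\leqslant d$.
Then
\[
\sum_{j>m}d_j=\sum_{j\leqslant m}(d-d_j),\qquad e=\sum_{j>m}(j-m)d_j+\sum_{j\leqslant m}(m-j)(d-d_j).
\]
This proves the first two claims and shows that $\lambda$ is empty in the columns $j>m+e$.
So in the third case, the product is a combination of configurations in $\FF_\circ$ that are empty in the columns $j>m+L$ and have the charge of $\vv_{m+L}$.
It is therefore a multiple of $\vv_{m+L}$.
Its energy is larger by $e$, so it is zero.
\end{proof}

We define the \defn{current operators} on the vacuums by
\[
J_k\vv_m=J_k(\omega_m\cdots\omega_{m-L+1})\,\vv_{m-L}\qquad(L\geqslant|k|).
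\]
By Lemma~\ref{lem:vanish}, this does not depend on $L$, and it is zero for $k>0$.
Since $J_k\vv_m=J_k(\omega_m)\vv_{m-1}+\omega_mJ_k\vv_{m-1}$, there is a unique extension of $J_k$ to $\FF$ with
\[
J_k(u\xi)=J_k(u)\xi+uJ_k\xi\qquad(u\in\mcA,\ \xi\in\FF).
\]
It preserves $\FF_\circ$ and the charge, and it lowers the energy by $k$.

For $g$ in $1+z\mm[z]$ or in $1+z^{-1}\mm[z^{-1}]$, write $\log g=\sum_kt_kz^k$ and put $\Gamma(g)=\exp(\sum_kt_kJ_k)$.
The Leibniz rule gives
\begin{equation}\label{eq:leibniz}
\Gamma(g)(u\xi)=\theta_g(u)\,\Gamma(g)\xi.
\end{equation}
The half vertex operators defined by~\eqref{eq:H} are $e^{H_\pm(x/y)}=\Gamma(g_\pm)$, where
\[
g_+=\frac{1+yz}{1-xz},\qquad g_-=\frac{z+y}{z-x}.
\]

\begin{lemma}\label{lem:onecolumn}
For $\beta\in\mm$ and $g=z/(z-\beta)$, we have $\Gamma(g)\vv_m=\omega[gz^{-m}]\,\vv_{m-1}$.
\end{lemma}

\begin{proof}
Corollary~\ref{cor:full} with $\alpha=0$ and $h=gz^{-j}$ gives $\omega[gz^{-j}]\,\omega[gz^{1-j}]=\omega[gz^{-j}]\,\omega_{j-1}$.
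Using~\eqref{eq:leibniz} and then this relation repeatedly, starting from the right, we get
\[
\Gamma(g)\vv_m=\omega[gz^{-m}]\,\omega_{m-1}\cdots\omega_{m-L}\,\Gamma(g)\vv_{m-L-1}.
\]
The operator $\Gamma(g)-1$ raises the energy by amounts between $1$ and $N$.
For $L\geqslant N$, it contributes nothing by Lemma~\ref{lem:vanish}.
\end{proof}

\begin{theorem}\label{thm:heis}
We have $[J_k,J_l]=k\,\kappa_{|k|}\,\delta_{k,-l}$ on $\FF$.
\end{theorem}

\begin{proof}
The derivations $J_k$ of $\mcA$ commute, so $[J_k,J_l]$ commutes with the action of $\mcA$.
Thus $[J_k,J_l]\vv_m=\omega_m\cdots\omega_{m-L+1}[J_k,J_l]\vv_{m-L}$ for every $L$.
By Lemma~\ref{lem:vanish}, this is zero when $k+l\neq0$.
When $l=-k$, it is $c_k\vv_m$ for a constant $c_k\in\kk$ that does not depend on $m$.
The vacuums generate $\FF$, so $[J_k,J_l]=c_k\delta_{k,-l}$.

To find $c_k$, write $\alpha=\alpha_1$ and $\beta=\beta_1$, and put
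\[
\Gamma_+=\Gamma\Bigl(\frac1{1-\alpha z}\Bigr),\qquad\Gamma_-=\Gamma\Bigl(\frac z{z-\beta}\Bigr),\qquad h=\frac1{(1-\alpha z)(z-\beta)}.
\]
Since $\Gamma_+$ fixes the vacuums, $\vv_0=\Gamma_+(\omega_0\vv_{-1})=\omega[h(z-\beta)]\,\vv_{-1}$.
Lemma~\ref{lem:onecolumn} and Corollary~\ref{cor:full} now give
\begin{align*}
\Gamma_-\vv_1&=\omega[h(1-\alpha z)]\,\vv_0=\delta(\alpha\beta)\,\omega[h]\,\omega[hz]\,\vv_{-1},\\
\Gamma_+\Gamma_-\vv_1&=\omega[h]\,\vv_0=\omega[h]\,\omega[hz]\,\vv_{-1}.
\end{align*}
On the other hand, $\Gamma_+\Gamma_-\vv_1=\exp\bigl(\sum_{k\geqslant1}c_k(\alpha\beta)^k/k^2\bigr)\Gamma_-\vv_1$.
So this exponential equals $\delta(\alpha\beta)^{-1}$ for every $N$, and~\eqref{eq:kappa} gives $c_k=k\kappa_k$.
\end{proof}

\section{The deformed basis}\label{sec:basis}

For $A\in S$, define the \defn{deformed column}
\[
\Psi_j(A)=M_{\phi_j}(K_{1,\alpha_j\beta_j}A)\in\mcA.
\]
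To give meaning to semi-infinite products of these, we need deformed vacuums.
By~\eqref{eq:phi}, we can write $F_j=z^{-j}F_j^+F_j^-$, where $F_0^\pm=1$ and
\[
F_j^+=(1-\alpha_jz)F_{j-1}^+,\qquad F_j^-=\frac z{z-\beta_j}F_{j-1}^-.
\]

\begin{proposition}\label{prop:vacuums}
There are unique scalars $\varepsilon_j\in1+\mm$ with $\varepsilon_0=1$ such that the vectors $\ket{\varnothing}_j=\varepsilon_j\Gamma(F_j^-)\vv_j$ satisfy $\ket{\varnothing}_j=\Psi_j(\omega)\ket{\varnothing}_{j-1}$ for all $j$.
Moreover,
\begin{equation}\label{eq:eigen}
J_k\ket{\varnothing}_m=-\kappa_k\sum_{m<j\leqslant0}\beta_j^k\cdot\ket{\varnothing}_m\qquad(k>0,\ m\leqslant0).
\end{equation}
\end{proposition}

\begin{proof}
Take $m=j$ and $\beta=\beta_j$ in Lemma~\ref{lem:onecolumn}, and apply $\Gamma(F_{j-1}^-)\Gamma(F_{j-1}^+)$ to both sides.
By~\eqref{eq:leibniz}, the right side becomes $\omega[\phi_j]\,\Gamma(F_{j-1}^-)\vv_{j-1}$.
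By Theorem~\ref{thm:heis}, the left side becomes $\Gamma(F_j^-)\vv_j$ times an element of $1+\mm$.
Since $\Psi_j(\omega)=\delta(\alpha_j\beta_j)\,\omega[\phi_j]$, this determines $\varepsilon_j/\varepsilon_{j-1}$.
For $m\leqslant0$, the coefficient of $z^{-k}$ in $\log F_m^-$ is $-\frac1k\sum_{m<j\leqslant0}\beta_j^k$, so Theorem~\ref{thm:heis} also gives~\eqref{eq:eigen}.
\end{proof}

\begin{definition}
For a configuration $\lambda$ that is full in all columns $j\leqslant m$, put
\[
\ket{\lambda}=\prod_{j>m}\Psi_j(\lambda_j)\cdot\ket{\varnothing}_m.
\]
\end{definition}

This does not depend on $m$, and $\ket{\lambda}\equiv\vv_\lambda$ modulo $\mm$.
So the $\ket{\lambda}$ form a basis of $\FF$, which we call the \defn{deformed basis}, and those with all $\lambda_j\in S_\circ$ form a basis of $\FF_\circ$.
We write $\bra{\mu}$ for the coefficient of $\ket{\mu}$, and ${}_m\bra{\varnothing}$ for the coefficient of $\ket{\varnothing}_m$.
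For an interval $I$, let $\mcA_I^\phi$ be the span of the products $\prod_{j\in I}\Psi_j(A_j)$.

\begin{lemma}\label{lem:local}
The space $\mcA_I^\phi$ is a subalgebra, and it contains $M_f(S)$ for every $f\in\Span(\phi_j)_{j\in I}$.
Moreover, the following hold for expansions in the deformed basis.
\begin{enumerate}
\item If $u\in\mcA_{>m}^\phi$, then every configuration in $u\ket{\tau}$ agrees with $\tau$ in the columns $j\leqslant m$.
If $u$ is also homogeneous of positive degree, then each of them has a nonempty column $j>m$.
\item If $u\in\mcA_{\leqslant m}^\phi$, then every configuration in $u\ket{\varnothing}_m$ is empty in the columns $j>m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first assertion, we may assume that $I$ is finite.
With $h$ as in Lemma~\ref{lem:spans}, the subalgebra $\theta_h(\mcA_I)$ contains every $M_f(S)$ in question.
It equals $\mcA_I^\phi$ by Proposition~\ref{prop:PBW} and Nakayama's lemma.
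For~(1), write $\ket{\tau}=u'\ket{\tau'}$, where $u'\in\mcA_{>m}^\phi$ and $\tau'$ is $\tau$ with the columns $j>m$ emptied.
Then expand $uu'$ in $\mcA_{>m}^\phi$.
For~(2), choose $m_0$ with $u\in\mcA_{(m_0,m]}^\phi$.
Write $\ket{\varnothing}_m=u'\ket{\varnothing}_{m_0}$ with $u'\in\mcA_{(m_0,m]}^\phi$, and expand $uu'$ in that algebra.
\end{proof}

\section{Lattice model row transfer matrices}\label{sec:lattice}

\subsection{Boltzmann weights}

Every edge of our model carries a label in $\mcB$, and we name the labels around a vertex as follows.
\[
\begin{tikzpicture}[scale=.7]
\draw (-1,0)--(1,0);
\draw (0,-1)--(0,1);
\node[above] at (0,1) {$A$};
\node[left] at (-1,0) {$B$};
\node[below] at (0,-1) {$C$};
\node[right] at (1,0) {$D$};
\end{tikzpicture}
\]

\begin{definition}\label{def:weights}
For column parameters $\alpha,\beta$, define endomorphisms $W_\pm$ of $S\otimes S$ by
\begin{align*}
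W_+(B\otimes A)&=\sum E_{(1)}\otimes(K_{-\alpha,-x}E_{(2)})(K_{y,-\alpha}A_{(2)}),
&E&=K_{1,\beta x}^{-1}\bigl(B\cdot K_{1,-\beta y}A_{(1)}\bigr),\\
W_-(A\otimes D)&=\sum(K_{y,-\beta}A_{(1)})(K_{-\beta,-x}E_{(1)})\otimes E_{(2)},
&E&=K_{1,\alpha x}^{-1}\bigl((K_{1,-\alpha y}A_{(2)})\cdot D\bigr).
\end{align*}
Here the inverses are ordinary inverses of operators, and we sum first over $\Delta A$ and then over $\Delta E$.
The \defn{Boltzmann weight} $w_+(A,B;C,D)$ is the coefficient of $C\otimes D$ in $W_+(B\otimes A)$.
The weight $w_-(A,B;C,D)$ is the coefficient of $B\otimes C$ in $W_-(A\otimes D)$.
\end{definition}

The weights are rational functions, and their expansions in $x$ have coefficients in $\kk[\alpha,\beta,y]$.
Both maps preserve the total degree.
Particles move down and to the right for $w_+$, and down and to the left for $w_-$.

\begin{proposition}\label{prop:exchange}
Put $K=K_{1,\alpha\beta}$.
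Then
\begin{align}
M_{1-\alpha z}(B)\,M_{1+yz}(KA)&=\sum_{C,D}w_+(A,B;C,D)\,M_{1-xz}(KC)\,M_{z-\beta}(D),\label{eq:exchange+}\\
M_{z+y}(KA)\,M_{z-\beta}(D)&=\sum_{B,C}w_-(A,B;C,D)\,M_{1-\alpha z}(B)\,M_{z-x}(KC).\label{eq:exchange-}
\end{align}
\end{proposition}

\begin{proof}
We have $K=[1-\alpha z,z-\beta]$.
Two instances of Theorem~\ref{thm:three} are
\begin{align*}
M_{1+yz}K&=(M_{1-\alpha z}K_{1,-\beta y})*(M_{z-\beta}K_{y,-\alpha}),\\
M_{1-\alpha z}K_{1,\beta x}&=(M_{1-xz}K)*(M_{z-\beta}K_{-\alpha,-x}).
\end{align*}
Expand the left side of~\eqref{eq:exchange+} by the first of these, and merge the two factors $M_{1-\alpha z}$.
Then expand by the second, and merge the two factors $M_{z-\beta}$.
The result is the right side.
The same steps prove~\eqref{eq:exchange-}, starting from
\begin{align*}
M_{z+y}K&=(M_{1-\alpha z}K_{y,-\beta})*(M_{z-\beta}K_{1,-\alpha y}),\\
M_{z-\beta}K_{1,\alpha x}&=(M_{1-\alpha z}K_{-\beta,-x})*(M_{z-x}K).\qedhere
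\end{align*}
\end{proof}

We now check that the model is solvable, working for the moment over a field of rational functions.
Attach to each line a pair $\uu=(f,g)$ of linear polynomials with indeterminate coefficients.
For two lines $\uu=(f,g)$ and $\uu'=(f',g')$, consider the map $C\otimes D\mapsto M_f(C)M_{g'}(D)$ from $S\otimes S$ to $\mcA_{[-1,0]}$.
It is invertible, since by Proposition~\ref{prop:PBW} it is so at $(f,g')=(1,z)$.
So there is a unique endomorphism $\mcR(\uu,\uu')$ of $S\otimes S$ with
\[
M_{f'}(B)M_g(A)=\sum M_f(C)M_{g'}(D),\qquad\text{where }\ \mcR(\uu,\uu')(B\otimes A)=\sum C\otimes D.
\]
By Proposition~\ref{prop:exchange}, both $W_+$ and $W_-$ are specializations of $\mcR$, conjugated by $K$ on the vertical line.

\begin{proposition}[Yang--Baxter equation]\label{prop:YBE}
With $\mcR_{ij}=\mcR(\uu_i,\uu_j)$, we have
\[
(\mcR_{23}\otimes1)(1\otimes\mcR_{13})(\mcR_{12}\otimes1)=(1\otimes\mcR_{12})(\mcR_{13}\otimes1)(1\otimes\mcR_{23}).
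\]
\end{proposition}

\begin{proof}
For an ordering $ijk$ of $123$, put
\[
\pi_{ijk}(A_1\otimes A_2\otimes A_3)=M_{f_jf_k}(A_1)\,M_{g_if_k}(A_2)\,M_{g_ig_j}(A_3).
\]
Applying $\theta_{f_k}$ or $\theta_{g_i}$ to the definition of $\mcR$ gives $\pi_{ijk}=\pi_{jik}(\mcR_{ij}\otimes1)=\pi_{ikj}(1\otimes\mcR_{jk})$.
So composing $\pi_{321}$ with either side of the equation gives $\pi_{123}$.
Finally, $\pi_{321}$ is injective, since by Proposition~\ref{prop:PBW} it is so when every $\uu_i$ is $(1,z)$.
\end{proof}

\subsection{Transfer matrices and half vertex operators}

Consider one row whose columns are indexed by $\ZZ$, decreasing from left to right.
Column $j$ has the parameters $\alpha_j,\beta_j$.
If both horizontal edges at a vertex are empty, then $W_+$ acts on the vertical label by $K_{1,\beta x}^{-1}K_{1,-\beta y}$, and $W_-$ acts by the same operator with $\alpha$ in place of $\beta$.
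So an empty column has weight $1$.
A full column stays full and has weight $\rho(\beta)$ or $\rho(\alpha)$, respectively, where
\begin{equation}\label{eq:rho}
\rho(t)=\frac{\delta(-ty)}{\delta(tx)}=\exp\Bigl(\sum_{k\geqslant1}\kappa_kt^k\,\frac{x^k-(-y)^k}{k}\Bigr).
\end{equation}
We normalize the columns $j\leqslant0$ by dividing $w_+$ by $\rho(\beta_j)$ and $w_-$ by $\rho(\alpha_j)$.

A \defn{state} is a labeling with a configuration $\lambda$ on top, a configuration $\mu$ on the bottom, and almost all horizontal edges empty.
The entry $\RTM_\pm(x/y|\bal;\bbe)_{\mu\lambda}$ of the \defn{row transfer matrix} is the sum, over all such states, of the product of the normalized weights.

A \defn{window} for $\lambda$ and $\mu$ is an interval $I=(m,m']$, with $m\leqslant0\leqslant m'$, such that both are empty for $j>m'$ and full for $j\leqslant m$.
By conservation of degree, a state of nonzero weight has empty horizontal edges outside a window and at its two ends.
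Let $Z_\pm(\lambda,B;\mu,D)$ be the unnormalized partition function of the columns in $I$, with left edge $B$ and right edge $D$.
It is a finite sum, and
\begin{equation}\label{eq:window}
(\RTM_+)_{\mu\lambda}=\frac{Z_+(\lambda,1;\mu,1)}{\prod_{m<j\leqslant0}\rho(\beta_j)},\qquad
(\RTM_-)_{\mu\lambda}=\frac{Z_-(\lambda,1;\mu,1)}{\prod_{m<j\leqslant0}\rho(\alpha_j)}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $V$ and $U$ be any Hecke symmetries with any sea.
For all configurations $\lambda$ and $\mu$, we have
\[
\bra{\mu}e^{H_\pm(x/y)}\ket{\lambda}=\RTM_\pm(x/y|\bal;\bbe)_{\mu\lambda}.
\]
\end{theorem}

\begin{proof}
Choose a window $I=(m,m']$.
For a labeling $\nu$ of $I$, write $u_\nu=\prod_{j\in I}\Psi_j(\nu_j)$.
Then $\ket{\lambda}=u_\lambda\ket{\varnothing}_m$, and~\eqref{eq:leibniz} gives
\begin{equation}\label{eq:start}
e^{H_\pm(x/y)}\ket{\lambda}=\theta_{g_\pm}(u_\lambda)\,\Gamma(g_\pm)\ket{\varnothing}_m.
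\end{equation}

We begin with $H_+$.
Put $\chi_j=F_j/(1-xz)$ and $h=\phi_j/(1-xz)$.
Then $h(1-\alpha_jz)=\chi_j$ and $h(z-\beta_j)=\chi_{j-1}$.
So applying $\theta_h$ to~\eqref{eq:exchange+} gives
\[
M_{\chi_j}(B)\,\theta_{g_+}\bigl(\Psi_j(A)\bigr)=\sum_{C,D}w_+(A,B;C,D)\,\Psi_j(C)\,M_{\chi_{j-1}}(D).
\]
Insert $1=M_{\chi_{m'}}(1)$ on the left of $\theta_{g_+}(u_\lambda)$, and move it through the columns one at a time.
This yields
\[
\theta_{g_+}(u_\lambda)=\sum_{\nu,D}Z_+(\lambda,1;\nu,D)\,u_\nu\,M_{\chi_m}(D).
\]
By~\eqref{eq:eigen} and~\eqref{eq:rho}, $\Gamma(g_+)$ acts on $\ket{\varnothing}_m$ by $\prod_{m<j\leqslant0}\rho(\beta_j)^{-1}$.
Since $\chi_m\in F_mR[z]$, Lemmas~\ref{lem:spans} and~\ref{lem:local} show that the configurations in $M_{\chi_m}(D)\ket{\varnothing}_m$ are empty in the columns $j>m$.
If $D\neq1$, their charge exceeds that of $\ket{\varnothing}_m$, so each has a column $j\leqslant m$ that is not full.
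Multiplying by $u_\nu$ does not change that column, so these terms do not involve $\ket{\mu}$.
The terms with $D=1$ give the first formula in~\eqref{eq:window}.

For $H_-$, put $\chi_j=F_j/(z-x)$ and $h=\phi_j/(z-x)$.
Applying $\theta_h$ to~\eqref{eq:exchange-} gives
\[
\theta_{g_-}\bigl(\Psi_j(A)\bigr)\,M_{\chi_{j-1}}(D)=\sum_{B,C}w_-(A,B;C,D)\,M_{\chi_j}(B)\,\Psi_j(C).
\]
Moving $1=M_{\chi_m}(1)$ through the columns from right to left yields
\[
\theta_{g_-}(u_\lambda)=\sum_{B,\nu}Z_-(\lambda,B;\nu,1)\,M_{\chi_{m'}}(B)\,u_\nu.
\]
Now $\chi_{m'}\in F_{m'}z^{-1}R[z^{-1}]$, so $M_{\chi_{m'}}(B)\in\mcA_{>m'}^\phi$.
By Lemma~\ref{lem:local}(1), the terms with $B\neq1$ contribute to~\eqref{eq:start} only configurations with a nonempty column $j>m'$, and hence not $\mu$.

The vector $\Gamma(g_-)\ket{\varnothing}_m$ has the charge of $\ket{\varnothing}_m$.
So every configuration in it other than the vacuum has a column $j\leqslant m$ that is not full.
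By Lemma~\ref{lem:local}(1), multiplying by $u_\nu$ does not change that column.
Therefore
\begin{equation}\label{eq:almost}
\bra{\mu}e^{H_-(x/y)}\ket{\lambda}=\sigma_m\,Z_-(\lambda,1;\mu,1),\qquad\text{where }\ \sigma_m={}_m\bra{\varnothing}\Gamma(g_-)\ket{\varnothing}_m.
\end{equation}
Taking $\ket{\lambda}=\ket{\mu}=\ket{\varnothing}_0$ in~\eqref{eq:almost} gives $\sigma_0=\sigma_m\prod_{m<j\leqslant0}\rho(\alpha_j)$.

By~\eqref{eq:window}, it remains to show that $\sigma_0=1$.
We have $\ket{\varnothing}_0=\vv_0$, and $\Gamma(g_-)\vv_0-\vv_0$ is a combination of vectors $\vv_\tau\in\FF_\circ$ of charge zero and positive energy.
Each of these has a nonempty column $j>0$, so it has the form $M_{z^{-j}}(A)\xi$ with $j>0$ and $\deg A>0$.
Since $F_0=1$, Lemmas~\ref{lem:spans} and~\ref{lem:local} give $M_{z^{-j}}(A)\in\mcA_{>0}^\phi$.
By Lemma~\ref{lem:local}(1), such a vector does not involve $\ket{\varnothing}_0$.
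\end{proof}

Next, we remove the nilpotence of the parameters.
The first formula below plays the role of a Murnaghan--Nakayama rule.

\begin{corollary}\label{cor:all}
The matrix coefficients $\bra{\mu}J_k\ket{\lambda}$ are polynomials in $\bal$ and $\bbe$, given by
\begin{equation}\label{eq:MN}
\sum_{k\geqslant1}x^{k-1}\bra{\mu}J_{\pm k}\ket{\lambda}=\frac{\partial}{\partial y}\RTM_\pm(x/y|\bal;\bbe)_{\mu\lambda}\Big|_{y=-x}.
\end{equation}
For arbitrary values $\alpha_j,\beta_j\in\kk$, the matrices $J_k$ whose indices have the same sign commute, and $\RTM_\pm(x/y|\bal;\bbe)=e^{H_\pm(x/y)}$ as power series in $x$ and $y$.
The relations $[J_k,J_{-l}]=k\kappa_k\delta_{kl}$ for $k,l>0$ hold as formal power series in $\bal$ and $\bbe$.
\end{corollary}

\begin{proof}
Let $N\to\infty$ in Theorems~\ref{thm:heis} and~\ref{thm:main}.
This gives the last assertion.
It also gives~\eqref{eq:MN}, because $H_\pm$ vanishes at $y=-x$ and its derivative there is $\sum_kx^{k-1}J_{\pm k}$.
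The right side of~\eqref{eq:MN} lies in $\kk[\bal,\bbe][\![x]\!]$.

To specialize the parameters, it suffices to show that each entry of a product of currents of the same sign is a finite sum.
By~\eqref{eq:MN}, each step in a chain of nonzero entries from $\lambda$ to $\mu$ comes from a state of nonzero weight.
For every $j$, the total degree of the columns to the left of a given horizontal edge changes monotonically along the chain, each time by the degree of that edge.
Let $(m,m']$ be a window for $\lambda$ and $\mu$.
For the edges outside the window or at its ends, this total is the same for $\lambda$ and $\mu$, so these edges are empty at every step.
Hence the columns outside the window never change.
Only finitely many configurations of the given charge have this property.
\end{proof}

Put $H_\pm(\pp)=\sum_{k\geqslant1}p_kJ_{\pm k}/k$ for indeterminates $\pp=(p_1,p_2,\dots)$, and define
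\[
G_{\lambda/\mu}(\pp)=\bra{\mu}e^{H_+(\pp)}\ket{\lambda},\qquad\widehat G_{\lambda/\mu}(\pp)=\bra{\lambda}e^{H_-(\pp)}\ket{\mu}.
\]

\begin{corollary}
At $p_k=\sum_i\bigl(x_i^k-(-y_i)^k\bigr)$, these are the partition functions of the two models with row parameters $(x_i,y_i)$, which are therefore supersymmetric.
As formal power series, they satisfy the skew Cauchy identity
\[
\sum_\lambda G_{\lambda/\mu}(\pp)\widehat G_{\lambda/\nu}(\pp')
=\exp\Bigl(\sum_{k\geqslant1}\frac{\kappa_kp_kp'_k}{k}\Bigr)\sum_\tau\widehat G_{\mu/\tau}(\pp')G_{\nu/\tau}(\pp).
\]
\end{corollary}

\begin{proof}
The first claim follows by multiplying copies of Theorem~\ref{thm:main}.
For the second, commute $e^{H_+(\pp)}$ past $e^{H_-(\pp')}$ using Theorem~\ref{thm:heis}, and take the $(\mu,\nu)$ entry.
\end{proof}

\begin{remark}
Since we have changed only the basis, the known structure of $\FF$ applies unchanged.
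For the Fock spaces of~\cite{KMS,TU,Uglov}, the currents commute with the quantum affine algebras that act there, and hence so do the $\RTM_\pm(x/y|\bal;\bbe)$.
At level one and generic $q$, each charge component is the tensor product of an irreducible level one module with $\kk[J_{-1},J_{-2},\dots]$~\cite{KMS}.
The transfer matrices act on the second factor alone.
\end{remark}

\section{The level one models}\label{sec:levelone}

In this section, $V=V_\circ$ has $n$ fermionic colors as in Example~\ref{ex:standard}, and $U=U_\circ$ has one bosonic color.
Then $S$ is generated by $v_1,\dots,v_n$, with $v_i^2=0$ and $v_jv_i=q\gamma_{ij}^{-1}v_iv_j$ for $i>j$.
We take $\mcB$ to consist of the decreasing products $v_A$ for $A\subseteq\{1,\dots,n\}$.
On $S^r$, the operator $K_{s,t}$ is the scalar $\prod_{i=0}^{r-1}(s-q^it)$.

We identify sets with their indicator vectors.
In this section $a,b,c,d,p$ denote the sizes of $A,B,C,D,P$, and $(t)_k=\prod_{i=0}^{k-1}(1-q^it)$.
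Put
\[
\varphi(A,B)=\sum_{j<i}A_jB_i,\qquad\gamma(A,B)=\prod_{j<i}\gamma_{ij}^{A_jB_i}.
\]
The product $v_Av_B$ is zero unless $A$ and $B$ are disjoint, and in that case
\begin{equation}\label{eq:levelone}
v_Av_B=\frac{q^{\varphi(A,B)}}{\gamma(A,B)}\,v_{A+B}.\qquad\text{Also}\quad\Delta v_A=\sum_{P\subseteq A}\gamma(A-P,P)\,v_{A-P}\otimes v_P.
\end{equation}

\begin{proposition}\label{prop:explicit}
The weight $w_+(A,B;C,D)$ is zero unless $A+B=C+D$, and then it equals
\[
\frac{\gamma(C,D)}{\gamma(B,A)}\sum_{A\cap B\subseteq P\subseteq A\cap D}q^{\varphi(B,A)+\varphi(D-B-P,P)}\,
\frac{(-\beta y)_{a-p}}{(\beta x)_{a+b-p}}\prod_{i=0}^{p-1}(y+q^i\alpha)\prod_{i=0}^{d-p-1}(q^ix-\alpha).
\]
\end{proposition}

\begin{proof}
In Definition~\ref{def:weights}, take $A_{(2)}=v_P$ and $E_{(2)}=v_{D-P}$.
The four operators $K$ give the displayed scalars.
By~\eqref{eq:levelone}, the two products and two coproducts contribute
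\[
q^{\varphi(B,A-P)+\varphi(D-P,P)}\,\frac{\gamma(A-P,P)\,\gamma(C,D-P)}{\gamma(B,A-P)\,\gamma(D-P,P)}.
\]
This simplifies as claimed because $A+B=C+D$.
\end{proof}

\begin{example}\label{ex:BHS}
Let $n=1$.
After multiplication by $1-\beta x$, the six nonzero weights $w_+$ are
\[
\begin{array}{c|cccccc}
\text{occupied edges}&\text{none}&\text{all}&A,C&B,D&B,C&A,D\\\hline
\text{weight}&1-\beta x&y+\alpha&1+\beta y&x-\alpha&1&(x+y)(1-\alpha\beta)
\end{array}
\]
The weights $w_-$ are their mirror images with $\alpha$ and $\beta$ exchanged.
The last two vertices occur equally often in a row, so the factor $x+y$ may be moved from one to the other.
This gives the weights in~\cite[Tables~1,~2]{BHS}.
Thus Corollary~\ref{cor:all} contains~\cite[Thm.~6.10]{BHS} with no analytic assumption, as well as the Heisenberg relations of~\cite[Thm.~4.4]{BHS} over formal power series in both $\bal$ and $\bbe$.
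\end{example}

\begin{remark}\label{rem:sharp}
The last assertion of Corollary~\ref{cor:all} cannot be made numerical for all parameter values.
Take $n=1$, and let $\lambda$ be obtained from $\ket{\varnothing}_0$ by moving the particle in column $i\leqslant0$ to column $j>0$.
By~\eqref{eq:MN} and Example~\ref{ex:BHS},
\[
{}_0\bra{\varnothing}J_1\ket{\lambda}\,\bra{\lambda}J_{-1}\ket{\varnothing}_0=(1-\alpha_i\beta_i)(1-\alpha_j\beta_j)\prod_{i<t<j}\alpha_t\beta_t,
\]
and no other terms contribute to ${}_0\bra{\varnothing}[J_1,J_{-1}]\ket{\varnothing}_0$.
As a formal series, the sum over $i$ and $j$ telescopes to $1$.
When every $\alpha_t$ and $\beta_t$ equals $1$, every term is zero.
\end{remark}

We next compare with the fused weights $W_\zeta$ of~\cite[Sec.~1.1]{ABW}.
There, paths travel up and to the right, so their vertex is the mirror image of ours.
Suppose $A+B=C+D$, and put $Y=A\cap B=C\cap D$ and $e=|Y|$.
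With the arguments in our order, their definition reads
\begin{align*}
W_\zeta(C,D;A,B\,|\,r,s)={}&(-1)^e\zeta^{b-d}r^{2a-2c}s^{2b}q^{\varphi(B-Y,A)+\varphi(Y,C)+(a-c)e}\,
\frac{(q^{1-e}\zeta/r^2)_e}{(q^{-e}s^2\zeta/r^2)_e}\,\frac{(r^2)_b}{(r^2)_d}\\
&\times\sum_{P'}\frac{(q^{-e}s^2\zeta/r^2)_{a-p'}(q^er^2/\zeta)_{p'}(\zeta)_{d-p'-e}}{(s^2\zeta)_{a+b-p'-e}}\Bigl(\frac{\zeta}{q^er^2}\Bigr)^{p'}q^{\varphi(D-B-P',P')},
\end{align*}
where $P'$ runs over the subsets of $(A\cap D)-Y$ and $p'=|P'|$.

\begin{proposition}\label{prop:ABW}
Let all $\gamma_{ij}=1$, and put $\zeta=x/\alpha$, $r^2=-x/y$, and $s^2=\alpha\beta$.
Then
\[
W_\zeta(C,D;A,B\,|\,r,s)=(-\beta)^b\,\frac{y^b(r^2)_b}{y^d(r^2)_d}\,w_+(A,B;C,D).
\]
\end{proposition}

\begin{proof}
Put $P=P'+Y$.
We use the identities
\begin{gather*}
(q^{1-e}t)_e=(-t)^eq^{-\binom e2}(1/t)_e,\qquad(q^{-e}t)_{a-p'}=(q^{-e}t)_e(t)_{a-p},\\
\varphi(P',Y)+\varphi(Y,P')=ep',\qquad\varphi(A-C,Y)+\varphi(Y,A-C)=(a-c)e,
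\end{gather*}
together with $\varphi(Y,Y)=\binom e2$ and $D-B=A-C$.
They turn the definition into
\[
\Bigl(\frac{\zeta}{r^2}\Bigr)^{b-d}s^{2b}\,\frac{(r^2)_b}{(r^2)_d}\sum_Pq^{\varphi(B,A)+\varphi(D-B-P,P)}\,
\frac{(s^2\zeta/r^2)_{a-p}(r^2/\zeta)_p(\zeta)_{d-p}}{(s^2\zeta)_{a+b-p}}\Bigl(\frac{\zeta}{r^2}\Bigr)^p.
\]
After the substitution, the sum is $(-\alpha)^{-d}w_+(A,B;C,D)$ by Proposition~\ref{prop:explicit}.
Collecting the prefactors gives the claim.
\end{proof}

Along a row, the ratios $y^b(r^2)_b/(y^d(r^2)_d)$ telescope.
The factors $(-\beta_j)^b$ amount to rescaling the basis vectors, since $b$ is the difference between the numbers of particles of $\lambda$ and $\mu$ to the left of column $j$.
So Theorem~\ref{thm:main} identifies the transfer matrix of~\cite{ABW}, with all of its row and column parameters, with a half vertex operator on a twist of the KMS Fock space.

Now take the $\gamma_{ij}$ to be the Gauss sums used in~\cite{BBBG}, and set $y=-qx$.
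When $\bal=\bbe=0$, the operators $e^{H_\pm(x/y)}$ are the transfer matrices of Delta and Gamma ice by~\cite[Thm.~A]{BBBG}, where $n$ of their columns make up one of ours.
For general $\bal$ and $\bbe$, the matrices $\RTM_\pm$ are therefore deformations of metaplectic ice by column parameters that remain half vertex operators.

At higher level, we have constructed the weights directly from the Hecke algebra, and we have not identified them with a known $R$-matrix.

\begin{problem}
For $n$ fermionic colors in $V$ and $\ell$ bosonic colors in $U$, the space $S$ has dimension $2^{n\ell}$.
This is the dimension of the smallest Kac modules of $\mathfrak{gl}(n|\ell)$.
Decide whether $\mcR$ is, up to a twist, the $R$-matrix of $U_q(\widehat{\mathfrak{gl}}(n|\ell))$ on a pair of such modules.
\end{problem}

\end{document}
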